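\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\rE}{\mathrm{E}}
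\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\uHom}{\underline{\mathsf{Hom}}}
\newcommand{\ra}{\mathsf{ra}}
\newcommand{\rra}{\mathsf{rra}}
\newcommand{\lla}{\mathsf{lla}}
\newcommand{\tl}{\triangleright}
\newcommand{\tr}{\triangleleft}
\newcommand{\bt}{\boxtimes}
\newcommand{\btC}{\boxtimes_{\C}}
\newcommand{\uuG}{\underline{\underline{G}}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\PivExt}{\mathbf{PivExt}}
\newcommand{\SphExt}{\mathbf{SphExt}}
\newcommand{\BrPic}{\mathbf{BrPic}}
\newcommand{\PivBrPic}{\mathbf{PivBrPic}}
\newcommand{\SphBrPic}{\mathbf{SphBrPic}}
\newcommand{\MonFun}{\mathbf{MonFun}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Czenky, Jaklitsch, Nikshych, Plavnik,
Reutter, Sanford and Yadav that pivotal and spherical graded extensions of a
finite tensor category are classified by monoidal $2$-functors into the pivotal
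and spherical Brauer-Picard $2$-categorical groups. We read a pivotal structure
on a bimodule category as a family of ambidextrous adjunctions. The theorem then
follows by letting an extension act on its own homogeneous components.
\end{abstract}

\subjclass[2020]{18M15, 18M20, 18N10}
\title{Ambidextrous adjunctions and pivotal graded extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A tensor category is pivotal when its double dual comes with a monoidal
trivialization. A unimodular finite tensor category is spherical, in the sense
of \cite{DSPS18}, when this trivialization squares to the Radford isomorphism of
\cite{ENO04}. Both notions have versions for module categories, where the
relative Serre functor replaces the double dual
\cite{Sch15,FSS20,Shi23,FGJS25}.

For a finite group $G$, a $G$-graded extension of a finite tensor category $\C$
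amounts to a monoidal $2$-functor from $G$ to the Brauer-Picard $2$-categorical
group $\BrPic(\C)$ \cite{ENO10,DN21}. Czenky, Jaklitsch, Nikshych, Plavnik,
Reutter, Sanford and Yadav \cite{CJN} refined this to pivotal and spherical
extensions. They construct actions of $B\underline{\mathbb Z}$ and
$B\underline{\mathbb Z/2\mathbb Z}$ on both sides of the classification,
identify the homotopy fixed points, and prove that the classification is
equivariant. This takes a series of coherence checks for relative Serre functors
and Radford isomorphisms. Here we prove their theorem directly, in a formulation
where coherence follows from the associativity of composing adjunctions.

\subsection*{Main results}

\subsubsection*{The classification theorem}
For every pivotal finite tensor category $\C$ and every finite group $G$, we
show that the classification of graded extensions lifts to an equivalence of
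$2$-groupoids
\[
\PivExt(G,\C)\simeq\MonFun(\uuG,\PivBrPic(\C)),
\]
and that for spherical $\C$ it restricts to an equivalence
\[
\SphExt(G,\C)\simeq\MonFun(\uuG,\SphBrPic(\C)).
\]
These are Theorems~\ref{thm:piv} and~\ref{thm:sph}, the main theorems of
\cite[\S3.4, \S4.4]{CJN}. There is no assumption on semisimplicity or on the
characteristic. We also construct the monoidal structures that the statements
require. From \cite{CJN} we take only definitions. We do not reprove its
fixed-point descriptions or its results on obstructions and sphericalization.

\subsubsection*{The method}
An object $m$ of a module category $\M$ is a module functor $\C\to\M$, and its
image under the relative Serre functor is the double right adjoint of that
functor \cite{FSS20,Shi23,FGJS25}. Trivializing the Serre functor at $m$ thus
means choosing an ambidextrous adjunction. Such choices compose associatively
and are preserved by every $2$-functor. This gives the monoidal structure of
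$\PivBrPic(\C)$, which goes back in substance to Schaumann's tensor product of
inner-product bimodule categories \cite{Sch15}. The description of pivotal
structures by ambidextrous adjunctions is Bartlett's \cite{Bar08,Bar09}.

An extension $\D$ defines a $2$-category with object set $G$, in analogy with
the smash product of a graded ring \cite{CM84}. Right multiplication on the
components $\D_g$ is a $2$-functor from it to $\C$-module categories, and is an
equivalence on Hom categories. This one $2$-functor matches the pivotal
structures on the two sides, and it matches the Radford isomorphisms too.

A pivotal structure is spherical when two trivializations of the Nakayama
functor agree. This viewpoint comes from work on modified traces
\cite{SS21,FGJS24}. It reduces the closure of $\SphBrPic(\C)$ under products to
three identities.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the published results that we use and
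expresses relative Serre functors through adjunctions.
Section~\ref{sec:piv} proves the pivotal theorem, and Section~\ref{sec:sph}
deduces the spherical one.

\section{Preliminaries}\label{sec:prelim}

The ground field is algebraically closed, $\C$ is a finite tensor category, and
$G$ is a finite group. Functors are linear, module categories are finite, and
tensor and module categories are taken to be strict. Duals follow
\cite{EGNO15}, so that $-\otimes X$ has right adjoint $-\otimes X^*$. By a
$2$-functor we mean a pseudofunctor. It is a \emph{local equivalence} if it is
an equivalence on all Hom categories.

\subsection{Module categories}
Let $\bB$ be the $2$-category whose objects are the invertible $\C$-bimodule
categories and whose Hom categories consist of right exact \emph{left}
$\C$-module functors. We use the following standard facts.

\begin{enumerate}[(M1)]
\item An invertible bimodule category is exact as a left module
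\cite[Cor.~5.2]{DN21}. Hence every $1$-cell of $\bB$ is exact and has both
adjoints in $\bB$; see \cite[Prop.~7.6.9]{EGNO15} and \cite[Cor.~2.13]{DSPS19}.

\item The assignment $m\mapsto R_m\coloneqq-\tl m$ is an equivalence
$\M\to\bB(\C,\M)$. The right adjoint of $R_m$ is the internal Hom $\uHom(m,-)$.

\item Natural transformations between right exact functors out of $\M\btC\N$
correspond bijectively to balanced natural transformations between their
restrictions to $\M\times\N$ \cite{DSPS19}. In particular they are determined
by their values on simple tensors $m\bt n$.

\item The relative Deligne product is $2$-functorial, and is associative and
unital up to coherent pseudonatural equivalences \cite{Sch15,DSPS18}. So
$\M\btC-$ is a $2$-autoequivalence of $\bB$, and a bimodule equivalence
$\M\to\M'$ induces a pseudonatural equivalence $\M\btC-\simeq\M'\btC-$.
\end{enumerate}

We suppress the associativity and unit equivalences. Thus $X\bt m=X\tl m$,
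$m\bt X=m\tr X$, and
\begin{equation}\label{eq:R}
R_{m\bt n}\cong(\M\btC R_n)\circ R_m .
\end{equation}
By (M2) and (M4), the Hom categories of $\bB$ are finite abelian, and
$X\mapsto\M\btC R_X=-\tr X$ is an equivalence $\C\to\bB(\M,\M)$.

\subsection{Ambidextrous adjunctions}
Consider a $2$-category in which all $1$-cells have both adjoints. A
\emph{chain} on a $1$-cell $F$ is a pair of adjunctions
$F\dashv F'\dashv F''$. Any two chains on $F$ are related by unique isomorphisms
of their second and third terms that respect units and counits. We call these
the \emph{comparison isomorphisms}. Fix a chain
$F\dashv F^{\ra}\dashv F^{\rra}$ on each $F$. Then $(-)^{\rra}$ is an
autoequivalence of every Hom category, with the double left adjoint $(-)^{\lla}$
as quasi-inverse.

\begin{definition}[cf.\ {\cite[\S2.5]{Bar08}}]
A \emph{pivot} of $F$ is a chain $F\dashv F'\dashv F$, taken up to isomorphisms
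of $F'$ that respect units and counits.
\end{definition}

By comparison with the fixed chain, a pivot is the same as an isomorphism
$F\to F^{\rra}$. A family of pivots is \emph{natural} if these isomorphisms are.
We identify pivots along the given isomorphisms of $1$-cells, such as
\eqref{eq:R}.

Let $a$ and $b$ be pivots of $F_1$ and $F_2$. Composing adjunctions gives a
pivot $F_2F_1\dashv F_1'F_2'\dashv F_2F_1$, which we denote by $a\star b$. As an
isomorphism it is the horizontal composite of $a$ and $b$, followed by the
comparison $F_2^{\rra}F_1^{\rra}\cong(F_2F_1)^{\rra}$. A $2$-functor $\Phi$
takes a pivot $a$ of $F$ to a pivot $\Phi a$ of $\Phi F$. Finally, an
equivalence $H$ has a canonical pivot $c_H$, given by an adjoint equivalence and
its inverse.

\begin{lemma}\label{lem:pivots}\leavevmode
\begin{enumerate}[\rm(i)]
\item The operation $\star$ is associative, the $c_{\id}$ are units for it, and
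$c_{H}\star c_{K}=c_{KH}$.
\item A $2$-functor $\Phi$ satisfies $\Phi(a\star b)=\Phi a\star\Phi b$ and
$\Phi c_H=c_{\Phi H}$. Both $\star$ and $\Phi$ preserve naturality. If $\Phi$ is
a local equivalence, it is bijective on the pivots of each $1$-cell and reflects
naturality.
\item If $\theta\colon\Phi\to\Psi$ is a pseudonatural equivalence and $a$ is a
pivot of $F\colon\K\to\cL$, then
$\Phi a\star c_{\theta_{\cL}}=c_{\theta_{\K}}\star\Psi a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composition of adjunctions is associative and unital, preserves adjoint
equivalences, and commutes with $2$-functors. This gives the identities in (i)
and (ii). As an isomorphism, $\Phi a$ is the image of the $2$-cell $a$ followed
by the comparison $\Phi(F^{\rra})\cong(\Phi F)^{\rra}$. Since comparison
isomorphisms are natural, the rest of (ii) follows. For (iii), pseudonaturality
identifies $\Psi F$, $\Psi F'$ and their units and counits with the conjugates
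by $\theta$ of $\Phi F$, $\Phi F'$ and theirs.
\end{proof}

In particular, by (iii), the equivalences suppressed in (M4) respect the
operations on pivots.

\begin{example}\label{ex:tensor}
Regard a tensor category as a $2$-category with one object, in which $X$
followed by $Y$ is $X\otimes Y$. A pivot of $X$ is an isomorphism
$a\colon X\to X^{**}$, and $a\star b$ is $a\otimes b$ followed by
$X^{**}\otimes Y^{**}\cong(X\otimes Y)^{**}$. So a pivotal structure is a natural
family of pivots with $\fq_{X\otimes Y}=\fq_X\star\fq_Y$. A tensor functor $F$
sends the pivot $a$ to $\zeta^F_X\circ F(a)$, where
$\zeta^F_X\colon F(X^{**})\to F(X)^{**}$ is the canonical isomorphism.
\end{example}

\subsection{Relative Serre functors}
The relative Serre functor $\dS$ of $\M\in\bB$ is defined by natural
isomorphisms $\phi\colon\uHom(z,\dS m)\cong\uHom(m,z)^*$ compatible with the
action of $\C$ on $z$ \cite{FSS20,Shi23}. The definition of $\PivBrPic(\C)$
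involves four further isomorphisms:
\begin{equation}\label{eq:four}
\begin{gathered}
X^{**}\tl\dS m\cong\dS(X\tl m),\qquad \dS m\tr X^{**}\cong\dS(m\tr X),\\
\Lambda_H\colon H(\dS m)\cong\dS(Hm),\qquad
\mu\colon\dS m\bt\dS n\cong\dS(m\bt n),
\end{gathered}
\end{equation}
where $H$ is a bimodule equivalence; see \cite[Thm.~3.10]{Shi23},
\cite[Props.~2.9, 2.11]{FGJS25} and \cite[\S2.3]{CJN}. The next lemma only
unwinds their definitions.

\begin{lemma}\label{lem:serre}
The isomorphism $\phi$ identifies $R_{\dS m}$ with $R_m^{\rra}$. The four
isomorphisms \eqref{eq:four} are the comparison isomorphisms for the composite
chains on $R_mR_X$, $(\M\btC R_X)R_m$, $HR_m$ and $(\M\btC R_n)R_m$,
respectively.
\end{lemma}

\begin{proof}
Applying $\Hom_\C(Y^*,-)$ to $\phi$ gives
$\Hom_\M(z,Y\tl\dS m)\cong\Hom_\C(\uHom(m,z),Y)$, which is an adjunction
$R_m^{\ra}\dashv R_{\dS m}$. For a $1$-cell $F$ with source $\M$, consider
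\begin{equation}\label{eq:chain}
\uHom(z,F^{\rra}\dS m)\cong\uHom(F^{\ra}z,\dS m)\cong\uHom(m,F^{\ra}z)^*
\cong\uHom(Fm,z)^*\cong\uHom(z,\dS Fm).
\end{equation}
Apply $\Hom_\C(\unit,-)$. The first two steps become the composite adjunction
$R_m^{\ra}F^{\ra}\dashv F^{\rra}R_{\dS m}$, the third becomes the comparison
$R_m^{\ra}F^{\ra}\cong R_{Fm}^{\ra}$, and the last becomes the adjunction
$R_{Fm}^{\ra}\dashv R_{\dS Fm}$. So the isomorphism $F^{\rra}\dS m\cong\dS Fm$
that \eqref{eq:chain} defines by the Yoneda lemma is the comparison isomorphism.

The second and third isomorphisms in \eqref{eq:four} are defined by
\eqref{eq:chain}, with $F=-\tr X$ and $F=H$. The first is defined in the same
way from $\uHom(X\tl m,z)\cong\uHom(m,z)\otimes X^*$, which is the comparison
$R_{X\tl m}^{\ra}\cong R_X^{\ra}R_m^{\ra}$.

For $\mu$, give $F=\M\btC R_n$ the image of the chain
$R_n\dashv\uHom(n,-)\dashv R_{\dS n}$, and take $z=m'\bt n'$. The first three
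steps of \eqref{eq:chain} read
\begin{align*}
\uHom(m'\bt n',\dS m\bt\dS n)&\cong\uHom(m'\tr\uHom(n,n'),\dS m)\\
&\cong\uHom(m,m'\tr\uHom(n,n'))^*\cong\uHom(m\bt n,m'\bt n')^* .
\end{align*}
The first of these passes to $\uHom(m',\dS m\tr\uHom(n',\dS n))$ by
$F\dashv F^{\ra}$, and then contracts with the pairing
$\uHom(n',\dS n)\otimes\uHom(n,n')\to\unit$ given by $\phi$. The composite is
therefore the one that defines $\mu$ in \cite[\S2.3]{CJN}.
\end{proof}

\subsection{Classification of $G$-graded extensions}
An object of the $2$-groupoid $\Ext(G,\C)$ is a faithfully graded tensor
category $\D=\bigoplus_{g\in G}\D_g$ with a tensor equivalence $\D_e\simeq\C$. A
$1$-cell is a graded tensor equivalence $F$ with a monoidal isomorphism between
$F_e$ and the identity of $\C$. A $2$-cell is a monoidal isomorphism compatible
with these data. We use the data to identify $\D_e$ with $\C$ and $F_e$ with
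$\id_\C$.

The monoidal $2$-groupoid $\BrPic(\C)$ consists of invertible bimodule
categories, bimodule equivalences and bimodule isomorphisms, with product
$\btC$. We write $\uuG$ for $G$ as a discrete monoidal $2$-category.

\begin{theorem}[{\cite[Thm.~7.7]{ENO10}, \cite[Thm.~8.5]{DN21}}]\label{thm:ENO}
There is an equivalence of $2$-groupoids
\[
\rE\colon\Ext(G,\C)\longrightarrow\MonFun(\uuG,\BrPic(\C)).
\]
It sends $\D$ to $g\mapsto\D_g$, with the equivalences
$\otimes_{g,h}\colon\D_g\btC\D_h\to\D_{gh}$ induced by the tensor product, and
it sends a $1$-cell $F$ to the family of its restrictions $F_g$.
\end{theorem}

\section{Pivotal extensions and the pivotal Brauer-Picard $2$-groupoid}
\label{sec:piv}

Fix a pivotal structure $\fp$ on $\C$. We describe the two sides of the
classification in \S\ref{ss:pivext} and \S\ref{ss:pivbrpic}, and compare them in
\S\ref{ss:pivclass}.

\subsection{Pivotal $G$-graded extensions}\label{ss:pivext}

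\begin{definition}[\cite{CJN}]
An object of $\PivExt(G,\C)$ is an extension $\D$ with a pivotal structure $\fq$
that restricts to $\fp$. The $1$-cells are the $1$-cells $F$ of $\Ext(G,\C)$
that are pivotal, meaning $\zeta^F_X\circ F(\fq_X)=\fq'_{FX}$ for all $X$. All
$2$-cells of $\Ext(G,\C)$ between them are allowed.
\end{definition}

Given an extension $\D$, let $\bD$ be the $2$-category with object set $G$ and
$\bD(g,h)=\D_{g^{-1}h}$, in which $X$ followed by $Y$ is $X\otimes Y$. Its
pivots are described by Example~\ref{ex:tensor}. Each $g\in G$ defines an
automorphism $\lambda_g$ of $\bD$, which is $k\mapsto gk$ on objects and the
identity on Hom categories. Right multiplication defines a $2$-functor
\[
\Phi\colon\bD\longrightarrow\bB,\qquad g\longmapsto\D_g,\qquad
X\longmapsto-\otimes X .
\]
By associativity of the tensor product, the equivalences $\otimes_{g,k}$, for
$k\in G$, form a pseudonatural equivalence
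\begin{equation}\label{eq:translate}
\D_g\btC\Phi(-)\;\simeq\;\Phi\circ\lambda_g .
\end{equation}

\begin{lemma}\label{lem:local}
The $2$-functor $\Phi$ is a local equivalence.
\end{lemma}

\begin{proof}
On $\bD(e,h)$ it is the equivalence $X\mapsto R_X$ of (M2). The case of
$\bD(g,gh)$ follows from \eqref{eq:translate} and (M4).
\end{proof}

\subsection{The pivotal Brauer-Picard $2$-categorical group}\label{ss:pivbrpic}
Together with $\fp$, the first two isomorphisms in \eqref{eq:four} make $\dS$ a
bimodule functor.

\begin{definition}[\cite{CJN}]
A \emph{pivotal structure} on an invertible bimodule category $\M$ is a bimodule
isomorphism $\fq\colon\id_\M\to\dS$. A bimodule equivalence
$H\colon(\M,\fq)\to(\M',\fq')$ is \emph{pivotal} if
$\Lambda_H\circ H(\fq_m)=\fq'_{Hm}$ for all $m$. These objects and $1$-cells,
with all bimodule isomorphisms as $2$-cells, form $\PivBrPic(\C)$.
\end{definition}

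By a \emph{pivot of an object} $m\in\M$ we mean a pivot of $R_m$, that is, an
isomorphism $m\to\dS m$. For pivots $a$ of $m\in\M$ and $b$ of $n\in\N$, and a
bimodule equivalence $H\colon\M\to\M'$, put
\[
a\odot b\coloneqq a\star(\M\btC b),\qquad H_*a\coloneqq a\star c_H .
\]
These are pivots of $m\bt n$ and of $Hm$. By Lemma~\ref{lem:serre} they are the
isomorphisms $\mu\circ(a\bt b)$ and $\Lambda_H\circ H(a)$. The same lemma shows
that a pivotal structure on $\M$ is a natural family of pivots satisfying
\begin{equation}\label{eq:rules}
\fq_{X\tl m}=\fp_X\odot\fq_m,\qquad \fq_{m\tr X}=\fq_m\odot\fp_X ,
\end{equation}
and that $H$ is pivotal exactly when $H_*\fq_m=\fq'_{Hm}$.

\begin{lemma}\label{lem:odot}
For pivots $a,b,d$ of objects of $\M,\N,\cL$, and for bimodule equivalences
$H\colon\M\to\M'$ and $K\colon\N\to\N'$, we have
\[
(a\odot b)\odot d=a\odot(b\odot d),\qquad
(H\btC K)_*(a\odot b)=H_*a\odot K_*b .
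\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pivots}(i) and (ii), both sides of the first identity equal
$a\star(\M\btC b)\star(\M\btC\N\btC d)$. For the second,
Lemma~\ref{lem:pivots}(iii) applied to $H\btC-$ gives
\[
a\star(\M\btC b)\star c_{H\btC\N}\star c_{\M'\btC K}
=a\star c_H\star(\M'\btC b)\star c_{\M'\btC K}
=H_*a\odot K_*b .\qedhere
\]
\end{proof}

The maps $H_*$ are bijections, they respect composition, and they are compatible
with isomorphisms $H\cong H'$. So pivotal equivalences are closed under
composition, isomorphism and taking quasi-inverses. Moreover, a pivotal
structure $\fq'$ on $\M'$ can be \emph{pulled back} along any bimodule
equivalence $H\colon\M\to\M'$. Indeed, the family defined by
$H_*\fq_m=\fq'_{Hm}$ satisfies \eqref{eq:rules}, by the second identity of
Lemma~\ref{lem:odot} with one factor equal to $\id_\C$.

\begin{proposition}\label{prop:product}
If $\M$ and $\N$ are pivotal, then $\M\btC\N$ has a unique pivotal structure
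with $\fq_{m\bt n}=\fq_m\odot\fq_n$. With this product and the unit $(\C,\fp)$,
the monoidal structure of $\BrPic(\C)$ lifts to $\PivBrPic(\C)$.
\end{proposition}

Since $\fq_m\odot\fq_n=\mu\circ(\fq_m\bt\fq_n)$, this is the product used in
\cite[\S3.2]{CJN}.

\begin{proof}
The isomorphisms $\fq_m\odot\fq_n\colon m\bt n\to\dS(m\bt n)$ are natural in $m$
and $n$. They are balanced, because
\[
\fq_{m\tr X}\odot\fq_n=\fq_m\odot\fp_X\odot\fq_n=\fq_m\odot\fq_{X\tl n}.
\]
Here the identification implicit in associativity is the balancing
$(m\tr X)\bt n\cong m\bt(X\tl n)$. As $\dS$ is an equivalence, it is right
exact, so by (M3) they extend uniquely to an isomorphism $\fq\colon\id\to\dS$.
Again by (M3), it suffices to check \eqref{eq:rules} on simple tensors, where
\[
\fq_{X\tl m\bt n}=\fp_X\odot\fq_m\odot\fq_n=\fp_X\odot\fq_{m\bt n},\qquad
\fq_{m\bt n\tr X}=\fq_m\odot\fq_n\odot\fp_X=\fq_{m\bt n}\odot\fp_X .
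\]

For $(\C,\fp)$, the rules \eqref{eq:rules} say that $\fp$ is monoidal. Checking
on simple tensors, Lemma~\ref{lem:odot} shows that the associativity
equivalences and the products of pivotal equivalences are pivotal. The unit
equivalences are pivotal by \eqref{eq:rules}. As $2$-cells are subject to no
condition, the remaining structure and all axioms are inherited from
$\BrPic(\C)$.
\end{proof}

\begin{remark}\label{rem:inverse}
Objects of $\PivBrPic(\C)$ are invertible, although the classification does not
use this. Let $\M$ be pivotal, and identify $\M\btC\N$ with $\C$ for an inverse
$\N$ of $\M$. For $n\in\N$ put $F=\M\btC R_n$. The composite
\[
Fm\xrightarrow{\ \fp\ }\dS Fm\cong F^{\rra}\dS m
\xrightarrow{\ F^{\rra}(\fq_m^{-1})\ }F^{\rra}m
\]
is a module isomorphism $F\to F^{\rra}$, natural in $n$. By
Lemma~\ref{lem:pivots}(ii) it equals $\M\btC\fq_n$ for a pivot $\fq_n$ of $n$.
This is the only pivot with $\fq_m\odot\fq_n=\fp_{m\bt n}$ for all $m$.
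Uniqueness and the associativity of $\odot$ then give \eqref{eq:rules} for $\N$.
\end{remark}

\subsection{The classification of pivotal extensions}\label{ss:pivclass}
Let $\D$ be an extension, and view $X\in\D_g$ as a $1$-cell $e\to g$ of $\bD$.
By Lemmas~\ref{lem:local} and~\ref{lem:pivots}(ii), the map $a\mapsto\Phi a$ is
a bijection from the isomorphisms $X\to X^{**}$ to the pivots of $X$ as an
object of the bimodule category $\D_g$. It preserves and reflects naturality.

\begin{proposition}\label{prop:key}
For isomorphisms $a\colon X\to X^{**}$ and $b\colon Y\to Y^{**}$, with
$X\in\D_g$ and $Y\in\D_h$, and for a $1$-cell $F\colon\D\to\D'$ of $\Ext(G,\C)$,
we have
\[
(\otimes_{g,h})_*(\Phi a\odot\Phi b)=\Phi(a\otimes b),\qquad
(F_g)_*\Phi a=\Phi'\bigl(\zeta^F_X\circ F(a)\bigr).
\]
\end{proposition}

\begin{proof}
The component of \eqref{eq:translate} at $e$ is the unit equivalence of $\D_g$.
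So Lemma~\ref{lem:pivots} gives
\[
\Phi a\star(\D_g\btC\Phi b)\star c_{\otimes_{g,h}}
=\Phi a\star\Phi(\lambda_gb)=\Phi(a\star\lambda_gb)=\Phi(a\otimes b).
\]
Next, $F$ induces a $2$-functor $\bD\to\bD'$ that is the identity on objects.
The $F_g$, with the tensor structure of $F$, form a pseudonatural equivalence
$\Phi\simeq\Phi'F$ whose component at $e$ is the identity. The second formula is
Lemma~\ref{lem:pivots}(iii) for this equivalence.
\end{proof}

\begin{theorem}\label{thm:piv}
Let $\C$ be a pivotal finite tensor category and $G$ a finite group. Then $\rE$
lifts to an equivalence of $2$-groupoids
\[
\PivExt(G,\C)\xrightarrow{\ \simeq\ }\MonFun(\uuG,\PivBrPic(\C)).
\]
\end{theorem}

\begin{proof}
Recall that pivotality is a property of $1$-cells and imposes nothing on
$2$-cells. So an object of the target is a monoidal $2$-functor
$\sF\colon\uuG\to\BrPic(\C)$ with pivotal structures on the $\sF(g)$, such that
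the structure equivalences $\sF_{g,h}\colon\sF(g)\btC\sF(h)\to\sF(gh)$ and
$\C\to\sF(e)$ are pivotal. Call this a \emph{lift} of $\sF$. The $1$-cells of
the target are those of $\MonFun(\uuG,\BrPic(\C))$ with pivotal components, and
all $2$-cells are allowed.

\emph{Objects.} A natural isomorphism $\fq\colon\id_\D\to(-)^{**}$ is the same
as a natural family of pivots $\Phi\fq_X$ on each $\D_g$. It restricts to $\fp$
exactly when the unit equivalence $\C\to\D_e$ is pivotal. Assume that it does.
By Proposition~\ref{prop:key}, $\fq$ is monoidal if and only if
\begin{equation}\label{eq:monoidal}
(\otimes_{g,h})_*(\Phi\fq_X\odot\Phi\fq_Y)=\Phi\fq_{X\otimes Y}
\qquad(g,h\in G,\ X\in\D_g,\ Y\in\D_h).
\end{equation}
The cases $g=e$ and $h=e$ are the rules \eqref{eq:rules}, so they say that every
component is a pivotal bimodule category. Given this, \eqref{eq:monoidal} says
by (M3) that every $\otimes_{g,h}$ is pivotal. Thus the pivotal structures on
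$\D$ that extend $\fp$ correspond bijectively to the lifts of $\rE(\D)$.

\emph{Morphisms.} By Proposition~\ref{prop:key}, a $1$-cell $F$ between pivotal
extensions is pivotal if and only if all $F_g$ are. So $\rE$ lifts to a
$2$-functor. On Hom groupoids, the lift is the restriction of an equivalence to
the preimage of a full subgroupoid that is closed under isomorphism. Hence it is
a local equivalence.

\emph{Essential surjectivity.} Given a lift of $\sF$, use Theorem~\ref{thm:ENO}
to choose $\D$ and a $1$-cell $P\colon\rE(\D)\to\sF$. Pull the pivotal
structures back along the $P_g$. The isomorphisms
$P_{gh}\circ\otimes_{g,h}\cong\sF_{g,h}\circ(P_g\btC P_h)$ show that the
$\otimes_{g,h}$ are pivotal, and the unit isomorphism of $P$ shows the same for
$\C\to\D_e$. We obtain a lift of $\rE(\D)$ that is equivalent, via $P$, to the
given lift. By the first step it comes from a pivotal structure on $\D$.
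\end{proof}

\section{Spherical extensions and the spherical Brauer-Picard $2$-groupoid}
\label{sec:sph}

In \S\ref{ss:sphext} we treat sphericality as a property of a single pivot. In
\S\ref{ss:sphbrpic} we show that it passes to products, and in
\S\ref{ss:sphclass} we restrict Theorem~\ref{thm:piv} accordingly.

\subsection{Spherical $G$-graded extensions}\label{ss:sphext}
Every finite abelian category has a Nakayama functor
$\dN(x)=\int^{y}\Hom(x,y)^*\otimes y$. For a chain $T\dashv T'\dashv T''$ of
exact functors between such categories, using the two adjunctions under the
coend gives an isomorphism
\begin{equation}\label{eq:nak}
\dN\circ T\xrightarrow{\ \sim\ }T''\circ\dN .
\end{equation}
It is natural in the chain and compatible with composition of chains
\cite[Thm.~3.18]{FSS20}. From now on $\C$ is unimodular, that is,
$\dN(\unit)\cong\unit$. Fix an isomorphism $u\colon\dN(\unit)\to\unit$.

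Let $\bA$ be a linear $2$-category with adjoints and finite abelian Hom
categories, equipped with isomorphisms $u_\K\colon\dN(\id_\K)\to\id_\K$. A
unimodular finite tensor category is an example. So are $\bB$ and $\bD$: their
endomorphism categories are identified with $\C$, and we take $u_\K$ to be the
image of $u$.

For $F\colon\K\to\cL$, the functors $F\circ-$ on $\bA(\K,\K)$ and $-\circ F$ on
$\bA(\cL,\cL)$ have double right adjoints $F^{\rra}\circ-$ and
$-\circ F^{\lla}$. Evaluating \eqref{eq:nak} at the identities and applying
$u_\K$ and $u_\cL$, we get an isomorphism
\begin{equation}\label{eq:radford}
\R_F\colon F^{\lla}\cong\dN(F)\cong F^{\rra},
\end{equation}
natural in $F$. It specializes to the two Radford isomorphisms used in
\cite[\S4.1, \S4.2]{CJN}.
\begin{itemize}
\item For an object $X$ of a unimodular tensor category, the two functors are
$-\otimes X$ and $X\otimes-$. Then $\R_X\colon{}^{**}X\to X^{**}$ is the Radford
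isomorphism, as described in \cite[Lemma~4.10]{FSS20}.
\item For $F=R_m$ in $\bB$, the two functors are $-\tl m$ and $m\tr-$. The two
halves of \eqref{eq:radford} identify $\dN(m)$ with the relative Serre functors
of the two actions \cite[Thm.~4.26]{FSS20}. That of the right action,
$(m\tr-)^{\rra}(\unit)$, appears as $R_m^{\lla}(\unit)=\dS^{-1}m$
\cite[Cor.~4.12]{FGJS25}. So $\R_F\colon\dS^{-1}m\to\dS m$ is the bimodule
Radford isomorphism of \cite[Cor.~4.16]{FGJS25}.
\end{itemize}
Substituting $X^{**}$ for $X$, or $\dS m$ for $m$, puts these in the usual form
$\id\to(-)^{****}$, or $\id\to\dS^2$. A pivotal structure on a tensor or
bimodule category is \emph{spherical} if its square is this isomorphism
\cite{DSPS18,FGJS25}. Equivalently, each of its pivots is spherical in the
following sense.

\begin{definition}
A pivot $a\colon F\to F^{\rra}$ is \emph{spherical} if $\R_F=a\circ a^{\lla}$.
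\end{definition}

A chain $F\dashv F'\dashv F$ representing $a$ makes each of $F\circ-$ and
$-\circ F$ its own double right adjoint. So \eqref{eq:nak} gives isomorphisms
$s_a\colon\dN(FE)\to F\,\dN(E)$ and $t_a\colon\dN(EF)\to\dN(E)\,F$ for
composable $E$. Taking $E$ to be an identity, define
\[
\alpha_a\coloneqq(Fu_\K)\circ s_a,\qquad
\beta_a\coloneqq(u_\cL F)\circ t_a ,
\]
two isomorphisms $\dN(F)\to F$. By naturality in the chain, $\alpha_a$ is
$\dN(F)\cong F^{\rra}$ followed by $a^{-1}$, and $\beta_a$ is
$\dN(F)\cong F^{\lla}$ followed by $a^{\lla}$. Hence
\begin{equation}\label{eq:criterion}
a\text{ is spherical}\iff\alpha_a=\beta_a .
\end{equation}

\begin{lemma}\label{lem:invariance}
Let $\Psi\colon\bA\to\bA'$ be a linear local equivalence that carries each
$u_\K$ to $u_{\Psi\K}$. Then a pivot $a$ is spherical if and only if $\Psi a$
is. Likewise, a pivot $a$ of an object of $\M$ is spherical if and only if
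$H_*a$ is, for any bimodule equivalence $H\colon\M\to\M'$.
\end{lemma}

\begin{proof}
The equivalences of Hom categories intertwine the Nakayama functors. They also
intertwine $F\circ-$ and $-\circ F$, together with their chains, with
$\Psi F\circ-$ and $-\circ\Psi F$. By compatibility of \eqref{eq:nak} with
composition, they carry $\alpha_a,\beta_a$ to $\alpha_{\Psi a},\beta_{\Psi a}$.
The same argument applies to $H$, which intertwines $-\tl m$ and $m\tr-$ with
$-\tl Hm$ and $Hm\tr-$.
\end{proof}

The lemma applies to $\M\btC-\colon\bB\to\bB$ and to $\Phi\colon\bD\to\bB$,
since both respect the identifications of the endomorphism categories with $\C$.

\begin{proposition}\label{prop:components}
Every extension $\D$ of $\C$ is unimodular. A pivotal structure $\fq$ on $\D$
extending $\fp$ is spherical if and only if every pivotal bimodule category
$(\D_g,\Phi\fq)$ is spherical.
\end{proposition}

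\begin{proof}
There are no nonzero morphisms between different components, so the Nakayama
functor of $\D$ is the direct sum of those of the $\D_g$. In particular $u$
shows that $\D$ is unimodular. For homogeneous $X$, the functors $-\otimes X$
and $X\otimes-$ and their adjoints permute the components. Hence $\R_X$ is the
same whether it is computed in $\D$ or in $\bD$. By Lemma~\ref{lem:invariance},
$\fq_X$ is spherical if and only if $\Phi\fq_X$ is.
\end{proof}

For the rest of the paper $(\C,\fp)$ is spherical. We let
$\SphExt(G,\C)\subset\PivExt(G,\C)$ and $\SphBrPic(\C)\subset\PivBrPic(\C)$ be
the full sub-$2$-groupoids on the spherical objects.

\subsection{The spherical Brauer-Picard $2$-categorical group}\label{ss:sphbrpic}

\begin{lemma}\label{lem:sphproduct}
Let $a$ be a spherical pivot of $F_1\colon\K\to\cL$, and let $b$ be a pivot of
$F_2\colon\cL\to\M$. Then $a\star b$ is spherical if and only if
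$\alpha_bF_1=\beta_bF_1$. In particular, it is spherical if $b$ is.
\end{lemma}

\begin{proof}
Write $s=s_b\colon\dN(F_2F_1)\to F_2\,\dN(F_1)$ and
$t=t_a\colon\dN(F_2F_1)\to\dN(F_2)\,F_1$. Apply the compatibility of
\eqref{eq:nak} with composition to the three functors $F_2F_1\circ-$, \
$F_2\circ-\circ F_1$ and $-\circ F_2F_1$, evaluated at $\id_\K$, $\id_\cL$ and
$\id_\M$. The middle functor factors in two ways. We obtain
\[
\alpha_{a\star b}=(F_2\alpha_a)\circ s,\qquad
(F_2\beta_a)\circ s=(\alpha_bF_1)\circ t,\qquad
\beta_{a\star b}=(\beta_bF_1)\circ t .
\]
Since $\alpha_a=\beta_a$ and $t$ is invertible, the claim follows from
\eqref{eq:criterion}.
\end{proof}

\begin{proposition}\label{prop:sphproduct}
The sub-$2$-groupoid $\SphBrPic(\C)$ contains the unit and is closed under
products and inverses in $\PivBrPic(\C)$.
\end{proposition}

\begin{proof}
The unit is spherical by Proposition~\ref{prop:components} for the trivial
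group. Let $\M$ and $\N$ be spherical. By Lemmas~\ref{lem:invariance}
and~\ref{lem:sphproduct}, the pivot $\fq_{m\bt n}=\fq_m\star(\M\btC\fq_n)$ is
spherical. Thus the natural transformations $\R$ and $\fq\circ\fq^{\lla}$ from
$\dS^{-1}$ to $\dS$ agree on simple tensors, and by (M3) they agree everywhere.

Now let $\M$ be spherical, let $\N$ be its inverse from
Remark~\ref{rem:inverse}, and put $b=\M\btC\fq_n$. Then
$\fq_m\star b=\fp_{m\bt n}$ is spherical for every $m$. By
Lemma~\ref{lem:sphproduct}, $\alpha_b$ and $\beta_b$ agree at every $m$. So $b$
is spherical, and by Lemma~\ref{lem:invariance} so is $\fq_n$.
\end{proof}

\subsection{The classification of spherical extensions}\label{ss:sphclass}

\begin{theorem}\label{thm:sph}
Let $\C$ be a spherical (unimodular) finite tensor category and $G$ a finite
group. The equivalence of Theorem~\ref{thm:piv} restricts to an equivalence of
$2$-groupoids
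\[
\SphExt(G,\C)\xrightarrow{\ \simeq\ }\MonFun(\uuG,\SphBrPic(\C)).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sphproduct}, the target is the full sub-$2$-groupoid of
$\MonFun(\uuG,\PivBrPic(\C))$ on the $2$-functors with spherical values. It is
closed under equivalence by Lemma~\ref{lem:invariance}. Its preimage under the
equivalence of Theorem~\ref{thm:piv} is $\SphExt(G,\C)$, by
Proposition~\ref{prop:components}.
\end{proof}

\end{document}
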